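\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}

\def\fa{{\mathcal{F}}}
\def\D{{\mathcal{D}}}
\def\re{{\mathbb{R}}}
\def\po{{\partial}}
\def\ve{{\varepsilon}}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\out}{out}

\title{Sharp Morse inequalities for codimension one foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction and main results}

A Morse function on a closed manifold needs enough critical points to
account for the homology. A codimension one foliation does not: by a
theorem of Thurston \cite{Th}, it may have no singularities at all as soon
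as the Euler characteristic vanishes. The restrictions that remain concern
the centers. Reeb \cite{Re} proved that a transversely oriented foliation
with some centers and no other singularities can only live on a sphere.
Wagneur \cite{Wa} proved that the number of centers exceeds the number of
saddles by at most two. An excess of one occurs on the {\it Eells--Kuiper
manifolds}, the closed connected manifolds that have a Morse function with
exactly three critical points. These exist only in dimensions $2$, $4$, $8$
and $16$ \cite{EK}. After treating dimension three in \cite{CS1}, Camacho
and Sc\'ardua obtained the following result.

\begin{Theorem}[\cite{CS2}]\label{T:CS}
Suppose that a closed connected $m$-manifold $M$ carries a Morse foliation
with $k$ centers and $\ell<k$ saddles. Then either $k=\ell+2$ and $M$ is
homeomorphic to $S^m$, or $k=\ell+1$ and $M$ is an Eells--Kuiper manifold.
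\end{Theorem}

Rosati \cite{Ro} went on to study the arrangements of centers and saddles
and the elimination of certain pairs, and Sc\'ardua and Seade \cite{SS}
considered Bott--Morse singularities. Theorem~\ref{T:CS} counts all saddles
alike, and it says nothing when $k\le\ell$. In this paper we determine, on
every closed manifold of dimension at least three, all the possible numbers
of singularities of each index.

We use the terminology of \cite{CS2}. Let $M$ be a closed connected smooth
manifold of dimension $m\ge3$, not necessarily orientable. A {\it foliation
with Morse singularities} $\fa$ is a codimension one foliation of class
$C^2$ on the complement of a finite set $\sing\fa$, given near each
$q\in\sing\fa$ by the levels of a $C^2$ function $f_q$ with a nondegenerate
critical point at $q$. When $\fa$ is transversely oriented, we take $f_q$
increasing in the positive direction and call its Morse index the {\it
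index} of $q$. Singularities of index $0$ or $m$ are {\it centers}, and the
others are {\it saddles}. A {\it separatrix} of a saddle $q$ is a leaf that
contains a component of the punctured local cone
$\{f_q=f_q(q)\}\setminus\{q\}$. A {\it saddle connection} is a common
separatrix of two different saddles. A {\it Morse foliation} is a
transversely oriented foliation with Morse singularities that has no saddle
connections.

\begin{Definition}
The {\it type} of a transversely oriented foliation with Morse
singularities, or of a Morse function, is the vector $c=(c_0,\dots,c_m)$,
where $c_r$ is the number of singular points of index $r$. A vector $c$ of
nonnegative integers satisfies the {\it center inequalities} if
\[
\begin{array}{llll}
c_0\le c_1, & c_3\le c_2 & & (m=3),\\[2pt]
c_0\le c_1+c_2, & c_4\le c_3+c_2, & c_0+c_4\le c_1+c_2+c_3\quad & (m=4),\\[2pt]
c_0\le c_1+c_{m-2},\quad & c_m\le c_{m-1}+c_2 & & (m\ge5).
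\end{array}
\]
\end{Definition}

Write $k=c_0+c_m$ for the number of centers, $\ell$ for the number of
saddles, and $\ell_*$ for the number of saddles whose index lies in
$\{1,2,m-2,m-1\}$. The center inequalities imply $k\le\ell_*\le\ell$. Our
main result is the following.

\begin{Theorem}\label{T:main}
Let $M$ be a closed connected manifold of dimension $m\ge3$, and let
$c=(c_0,\dots,c_m)$ be a vector of nonnegative integers. The following are
equivalent:
\begin{itemize}
\item[\rm(i)] $c$ is the type of a transversely oriented foliation with
Morse singularities on $M$, saddle connections being allowed.
\item[\rm(ii)] $c$ is the type of a Morse foliation of class $C^\infty$ on
$M$.
\item[\rm(iii)] $\sum_r(-1)^rc_r=\chi(M)$, and $c$ satisfies the center
inequalities or is the type of a Morse function on $M$.
\end{itemize}
Moreover, if the type of a foliation $\fa$ as in {\rm(i)} violates the
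center inequalities, then $\fa$ itself is defined by a Morse function, and
$c_0-c_1=c_m-c_{m-1}=1$. In that case $M$ is homeomorphic to $S^m$ if $m=3$
or $5$, it is homeomorphic to $S^4$ or is an Eells--Kuiper manifold if
$m=4$, and it is $2$-connected if $m\ge6$.
\end{Theorem}

Forgetting the indices, we recover Theorem~\ref{T:CS} together with a
description of the whole range $k\le\ell$. (For surfaces,
Theorem~\ref{T:CS} is just the formula $k-\ell=\chi(M)$.)

\begin{Corollary}\label{C:kl}
There is a Morse foliation on $M$ with $k$ centers and $\ell$ saddles if
and only if one of the following holds:
\begin{itemize}
\item[\rm(i)] $k\le\ell$, \ $k+\ell\equiv\chi(M)\pmod 2$, \ and \
$k-\ell\le\chi(M)\le k+\ell$.
\item[\rm(ii)] $k=\ell+1\ge2$ and $M$ is an Eells--Kuiper manifold.
\item[\rm(iii)] $k=\ell+2$ and $M$ has a Morse function with two critical
points.
\end{itemize}
In particular, $M$ has a Morse foliation with as many centers as saddles if
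and only if $\chi(M)$ is even and nonnegative.
\end{Corollary}

In high dimensions the answer is completely explicit. Let $e_0,\dots,e_m$
be the standard basis of $\mathbb Z^{m+1}$. Let $b_r$ be the rank of
$H_r(M;\mathbb Z)$, and let $\tau_r$ be the least number of generators of
its torsion subgroup. Put $\mu_r=b_r+\tau_r+\tau_{r-1}$.

\begin{Corollary}\label{C:high}
Let $m\ge6$. If $M$ is not $2$-connected, the types of Morse foliations on
$M$ are exactly the vectors with alternating sum $\chi(M)$ that satisfy the
center inequalities. If $M$ is $2$-connected, one must add the vectors
$\mu+\sum_{r=0}^{m-1}n_r(e_r+e_{r+1})$ with integers $n_r\ge0$. The
manifold $M$ has a Morse foliation with $k>\ell_*$ if and only if it is
$2$-connected.
\end{Corollary}

The numbers $k$, $\ell$ and $\ell_*$ make sense without a transverse
orientation, and we also obtain:

\begin{Corollary}\label{C:nonor}
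Let $\fa$ be a foliation with Morse singularities on $M$ that is not
transversely orientable. If $k>\ell_*$, then $\pi_1(M)$ has order two. If
$k>\ell$, then $k=\ell+1$ and the universal cover of $M$ is homeomorphic to
$S^m$.
\end{Corollary}

The center inequalities come from an Euler characteristic count on a graph
whose edges are the families of compact simply connected leaves.
Lemmas~\ref{L:end} and~\ref{L:cross}, which produce this graph, extend the
analysis of the boundary of the basin of a center made in \cite{CS2} and
\cite{Ro}. Graphs of compact leaves go back to Reeb and are a familiar tool
for closed one-forms; see for instance \cite{Ge}. For the converse we hide
the centers behind compact leaves $S^1\times S^{m-2}$ and cancel the
unwanted saddles outside. The method of cancellation is due to Meigniez
\cite{Me} and rests on Thurston's filling of holes \cite{Th}. Our
Lemmas~\ref{L:cancel} and~\ref{L:trans} adapt \cite[\S2]{Me} to foliations
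with compact leaves, and the realization of types without centers is
implicit there. Theorem~\ref{T:CS} is not used in the proofs.

\section{Preliminaries}

In this section all foliations are transversely oriented and have Morse
singularities. Reversing the transverse orientation exchanges the indices
$r$ and $m-r$, and we use this symmetry freely.

Near a singular point $q$ of index $r$, we normalize $f=f_q$ by $f(q)=0$
and take Morse coordinates $(x,y)\in\re^r\times\re^{m-r}$, so that
$f=-|x|^2+|y|^2$. For small $\delta>0$ the {\it blocks}
\[
U_q=\{\,|f|\le\delta,\ |x|\,|y|\le\delta\,\}
\]
are pairwise disjoint. If $q$ is a saddle, the {\it side} of $U_q$ is its
subset $\{|x||y|=\delta\}\cong S^{r-1}\times S^{m-r-1}\times[-\delta,\delta]$.
The negative levels of $f$ in $U_q$ are copies of $S^{r-1}\times D^{m-r}$,
and the positive levels are copies of $D^r\times S^{m-r-1}$.

The components of $U_q\cap\{f<0\}$ are the {\it lower sectors} at $q$.
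Their number $\sigma^-(q)$ is $0$ if $r=0$, is $2$ if $r=1$, and is $1$
otherwise. The {\it upper sectors} and their number $\sigma^+(q)$ are
defined symmetrically. The levels of $f$ in a sector are connected.

Let $X$ be a vector field, positively transverse to $\fa$, that equals
$(-x,y)$ near each block. It is tangent to the sides, and the
Poincar\'e--Hopf theorem applied to it gives
\begin{equation}\label{E:PH}
\sum_r(-1)^rc_r=\chi(M).
\end{equation}
The Morse coordinates of a $C^2$ function are only of class $C^1$
\cite{Os}. To define $X$ and its flow we use a smooth structure,
$C^1$-compatible with the given one, in which these coordinates are smooth.
The differentiability of first integrals always refers to the original
structure.

We shall use two facts of Morse theory \cite[\S8]{Mi}.
\begin{itemize}
\item[(M1)] For $0\le r<m$ there is a Morse function on
$D^{m-1}\times[-2,2]$ that equals the last coordinate near the boundary and
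has exactly two critical points, of indices $r$ and $r+1$, the first one
having the smaller value. Inserting it in a flow box adds $e_r+e_{r+1}$ to
the type. We call this a {\it birth}.
\item[(M2)] On a compact connected cobordism, the critical points of index
$0$ of a Morse function can be cancelled against as many critical points of
index $1$: all of them if the lower boundary is nonempty, and all but one
otherwise. The same holds for the indices $m$ and $m-1$.
\end{itemize}

We first dispose of saddle connections.

\begin{Lemma}\label{L:perturb}
For every foliation $\fa$ there is a Morse foliation $\fa'$ of the same
type, of class $C^\infty$ if $\fa$ is, such that $\fa$ is defined by a
Morse function whenever $\fa'$ is.
\end{Lemma}

\begin{proof}
For each saddle $q$, choose a smooth function $\beta_q$ supported in
$\Int U_q$ and equal to $1$ near $q$. Define $\fa'$ by replacing $f_q$ with
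$f'_q=f_q+\ve_q\beta_q$. For small $\ve_q$ the function $f_q'$ still
increases along $X$, so the type is unchanged.

Let $M'$ be the complement of $\sing\fa$ and of the supports of the
$\beta_q$. Consider the pairs $(q,t)$ with $q$ a saddle and $|t|\le\delta$.
Declare $(q,t)$ and $(q',t')$ related if some leaf of $\fa|_{M'}$ meets
both $U_q\cap\{f_q=t\}$ and $U_{q'}\cap\{f_{q'}=t'\}$, and take the
equivalence relation so generated. It does not depend on the $\ve_q$. Its
classes are countable, because a leaf of $\fa|_{M'}$ meets countably many
levels of each $f_q$, and a level meets countably many such leaves.

A path in a leaf of $\fa'$ splits into finitely many arcs, each lying in
$M'$ or in a level of some $f'_q$. Hence a saddle connection of $\fa'$
between $q$ and $q'$ makes $(q,\ve_q)$ equivalent to $(q',\ve_{q'})$.
Choosing the $\ve_q$ one after another outside countable sets, we avoid all
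saddle connections. We also require $\ve_q<0$ when $q$ has index $1$, and
$\ve_q>0$ when $q$ has index $m-1$.

Suppose that $\fa'$ is defined by a Morse function $g$. Fix a saddle $q$ of
index $r$ and drop the subscript. Following the orbits of $X$, we see that
the levels of $f'$ in $U$ below, at and above $\ve$ are homeomorphic to the
levels of $f$ below, at and above $0$, and that all their components meet
the side.

If $2\le r\le m-2$, these levels are connected. Hence $g=h\circ f'$ on $U$,
and looking near the side we see that $h$ is $C^2$ with $h'>0$. We replace
$g$ by $h\circ f$ on $U$.

If $r=1$, we get in the same way $g=h_\pm\circ f'$ on $U\cap\{\pm x\ge0\}$,
where $h_+=h_-$ on $[\ve,\delta]$. On $\{x=0\}$ we have $f\ge0>\ve$. The
functions $h_\pm\circ f$ therefore agree near $\{x=0\}$ and define a $C^2$
function on $U$, which we substitute for $g$. The case $r=m-1$ is
symmetric.

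These replacements do not change $g$ near $\po U$, and the result is a
Morse function defining $\fa$.
\end{proof}

From here to the end of Proposition~\ref{P:ineq}, $\fa$ is a Morse
foliation with $\sing\fa\ne\emptyset$. By Reeb's local stability theorem
\cite{CLN}, a compact simply connected leaf $L$ has arbitrarily small
saturated neighborhoods foliated as $L\times(-1,1)$. So the union of these
leaves is open, and we call its components {\it cylinders}.

A cylinder $A$ is a bundle with compact fibre over its leaf space, which is
a connected Hausdorff one-manifold. This leaf space is not a circle, since
otherwise $A$ would be compact and equal to $M$. Thus there is a proper
$C^2$ submersion $p\colon A\to(0,1)$, increasing in the positive direction,
whose fibres $L_t$ are the leaves. The {\it upper end} of $A$ is
\[
\Lambda=\bigcap_{t<1}\overline{p^{-1}[t,1)} .
\]
It is nonempty, compact, connected and disjoint from $A$. The {\it lower
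end} is defined symmetrically. Put $A^+=p^{-1}(1/2,1)$.

\begin{Lemma}\label{L:end}
The set $\Lambda$ contains exactly one singular point $q$, and it consists
of $q$ and of separatrices of $q$. Moreover:
\begin{itemize}
\item[\rm(i)] Each regular point of $\Lambda$ is the center of a flow box
$D^{m-1}\times(-1,1)$ that meets $A^+$ in $D^{m-1}\times(-1,0)$ and meets
$\Lambda$ in $D^{m-1}\times\{0\}$.
\item[\rm(ii)] If $U_q$ is small, $A^+\cap U_q$ is a nonempty union of
lower sectors, and $\Lambda\cap U_q$ is the part of $\{f_q=0\}$ in their
closure.
\end{itemize}
In both cases $p$ tends to $1$ as one moves up to $\Lambda$.
\end{Lemma}

\begin{proof}
Let $\gamma$ be a negatively transverse path that starts in $A^+$ and
avoids $L_{1/2}$. As long as $\gamma$ is in $A$, it stays in the compact
set $p^{-1}[1/2,p(\gamma(0))]$. Hence it never leaves $A^+$, and it cannot
converge to a singular point.

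Take a flow box disjoint from $L_{1/2}$ and centered at a regular point of
$\Lambda$. By the preceding remark it meets the open saturated set $A^+$ in
$D^{m-1}\times(-1,b)$ for some $b$. Its center lies in
$\overline{A^+}\setminus A^+$, so $b=0$. Along a vertical segment $p$
increases, and its limit is $1$ because $p$ is proper. This proves (i).

Now let $q\in\Lambda$ be singular, with $U_q$ disjoint from $L_{1/2}$.
Every component of a positive level of $f_q$ contains a point with $x=0$,
from which a radius descends to $q$. So $A^+$ contains no point of $U_q$
with $f_q>0$. Being open, it contains none with $f_q=0$. By the same remark
as before, $A^+$ meets each lower sector in a set of the form $\{f_q<b\}$
with $b\le0$, and $b=0$ for at least one sector. Shrinking $U_q$ gives the
description in (ii). Again $p\to1$ by properness.

Suppose that $\Lambda$ has no singular point. By (i) it is a compact leaf.
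For $t$ close to $1$, each short orbit segment of $X$ ending on $\Lambda$
meets $L_t$ exactly once. These points form a closed hypersurface in the
connected manifold $L_t$, so $L_t$ is homeomorphic to $\Lambda$. Then
$\Lambda$ is simply connected and belongs to $A$, a contradiction.

Finally, let $q\in\Lambda$ be singular. By (i), (ii) and the absence of
saddle connections, the union of $q$ and of its separatrices contained in
$\Lambda$ is open and closed in $\Lambda$. It is therefore all of
$\Lambda$.
\end{proof}

We say that $A$ {\it ends} at $q$. Symmetrically, $A$ {\it starts} at a
unique singular point. Let $\inn(q)$ and $\out(q)$ be the numbers of
cylinders that end and start at $q$. Distinct cylinders occupy distinct
sectors, so
\[
\inn(q)\le\sigma^-(q),\qquad \out(q)\le\sigma^+(q).
\]
In particular there are finitely many cylinders. At a center both
inequalities are equalities, since the nearby leaves are spheres of
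dimension at least two. Next we examine what happens across a saddle.

\begin{Lemma}\label{L:cross}
Let $q$ be a saddle of index $r$ with $\inn(q)=\sigma^-(q)$. Then $f_q$
extends to a proper $C^2$ function $T_q\to(-\ve,\ve)$ that defines $\fa$ on
a saturated open neighborhood $T_q$ of $q$ and has no other critical point.
Moreover $\out(q)=\sigma^+(q)$, except possibly when $r=m-2\ge2$.
\end{Lemma}

\begin{proof}
Let $S$ be the union of the upper ends of the cylinders that end at $q$.
When $r=1$ there are two such cylinders, and by Lemma~\ref{L:end}(i) their
upper ends meet only at $q$. The set $P=S\setminus\Int U_q$ is a compact
hypersurface tangent to $\fa$. Its boundary $S^{r-1}\times S^{m-r-1}$ lies
in the side of $U_q$.

Consider a leaf $L_t$, with $t$ close to $1$, of a cylinder ending at $q$.
By Lemma~\ref{L:end}, it contains exactly one level of the corresponding
sector. It also contains a graph, along the orbits of $X$, over the
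corresponding part of $P$. These two pieces form a closed hypersurface,
which must be all of $L_t$. Therefore
\[
L^-=P\cup(S^{r-1}\times D^{m-r})
\]
is a closed simply connected manifold if $r\ge2$, and a disjoint union of
two such manifolds if $r=1$.

If $2\le r\le m-2$, then $P$ and $\po P$ are connected. If $r=1$, then $P$
has two components, each bounded by one sphere $S^{m-2}$. The same holds if
$r=m-1$, because a two-sided sphere $S^{m-2}$ separates the simply
connected manifold $L^-$. In all cases each component $P_j$ of $P$ has
connected boundary, and $P_j/\po P_j$ is obtained from a component of $L^-$
by collapsing a connected submanifold. So $P_j/\po P_j$ is simply
connected, that is,
\begin{equation}\label{E:normal}
\pi_1(P_j)\ \text{ is normally generated by the image of }\ \pi_1(\po P_j).
\end{equation}

The holonomy of $\fa$ along $\po P_j$ is trivial, since $f_q$ is a first
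integral there. By \eqref{E:normal}, the holonomy along $P_j$ is trivial
too. Thus $f_q$ extends by holonomy to a $C^2$ first integral near the
compact set $P_j$, and its levels close to $0$ are graphs over $P_j$. This
gives $T_q$. The positive levels of the extension are copies of
\[
L^+=P\cup(D^r\times S^{m-r-1}).
\]

If $r\le m-3$, then $D^r\times S^{m-r-1}$ is simply connected, and so is
$L^+$, by \eqref{E:normal} and van Kampen's theorem. If $r=1$ and $m=3$,
then $L^+$ is the connected sum of two $2$-spheres. In these cases the
upper sector lies in a cylinder, which starts at $q$.

If $r=m-1$, then $L^+$ has two components $P_j\cup D^{m-1}$, both simply
connected by \eqref{E:normal}. Each upper sector then lies in a cylinder
starting at $q$. The two cylinders are distinct. Otherwise, by
Lemma~\ref{L:end}, the leaves near the lower end would meet both sectors,
whereas each component of $L^+$ meets only one.
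\end{proof}

\begin{Proposition}\label{P:ineq}
If the type $c$ of a Morse foliation $\fa$ violates the center
inequalities, then $\fa$ is defined by a Morse function and
$c_0-c_1=c_m-c_{m-1}=1$.
\end{Proposition}

\begin{proof}
Form the finite directed graph whose edges are the cylinders and whose
vertices are the singular points at which some cylinder starts or ends.
Every center is a vertex. Call a vertex $q$ {\it complete} if
$(\inn(q),\out(q))=(\sigma^-(q),\sigma^+(q))$. The centers are complete.

For a saddle of index $r$, Lemma~\ref{L:cross} and its symmetric version
give
\begin{align*}
\inn(q)=\sigma^-(q)\ &\Longrightarrow\ \out(q)=\sigma^+(q),
   &&\text{unless } r=m-2\ge2,\\
\out(q)=\sigma^+(q)\ &\Longrightarrow\ \inn(q)=\sigma^-(q),
   &&\text{unless } r=2\le m-2.
\end{align*}
Hence a vertex that is not complete is of one of two kinds:
\begin{itemize}
\item a {\it sink}, with $(\inn,\out)=(1,0)$ and index $1$ or $m-2$;
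\item a {\it source}, with $(\inn,\out)=(0,1)$ and index $m-1$ or $2$.
\end{itemize}

Let $G$ be a connected component of the graph. Let $n_r$ be the number of
its complete vertices of index $r$, let $n^+$ be the number of its sinks,
and let $n^-$ be the number of its sources. The Euler characteristic of $G$
equals both $\sum_q(1-\inn(q))$ and $\sum_q(1-\out(q))$, so
\begin{equation}\label{E:count}
n_0-n_1+n^-\;=\;\chi(G)\;=\;n_m-n_{m-1}+n^+ .
\end{equation}
Since $G$ is connected, $\chi(G)\le1$. Unless $G$ is a tree with only
complete vertices, we thus have $\chi(G)\le n^++n^-$, and \eqref{E:count}
yields
\[
n_0\le n_1+n^+,\qquad n_m\le n_{m-1}+n^- .
\]
The first right-hand side counts saddles with index in $\{1,m-2\}$. The
second counts saddles with index in $\{2,m-1\}$. No saddle is counted in
both. If these inequalities held for every $G$, summing them would give the
center inequalities. So some component $G$ is a tree with only complete
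vertices.

Each vertex $q$ of this tree has a neighborhood $T_q$ with a proper first
integral $f_q$. It is given by Lemma~\ref{L:cross} if $q$ is a saddle, and
it is a ball if $q$ is a center. The nonzero levels of $f_q$ near $0$ lie
in the edges incident to $q$. By properness, the zero level contains the
corresponding ends of these edges. The union of the edges of $G$ and of the
$T_q$ is therefore open and closed, so it is $M$. In particular $n_r=c_r$
for all $r$, and \eqref{E:count} gives $c_0-c_1=c_m-c_{m-1}=1$.

Since $G$ is a tree, we can choose real numbers $v(q)$ that increase
strictly along each edge. Shrink the $T_q$ so that they are disjoint and
$|f_q|$ is less than a third of every such increment. Put $g=v(q)+f_q$ on
$T_q$. Near both ends of an edge, $g$ is then a $C^2$ function of $p$ with
positive derivative. After shrinking the $T_q$ once more, we extend $g$
over the whole edge as such a function. The result is a Morse function
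defining $\fa$.
\end{proof}

We turn to the construction of foliations. For the rest of this section
everything is of class $C^\infty$. A {\it positive path} is a path of
regular points that is positively transverse to the foliation. We use
repeatedly the following elementary fact. A path made of leafwise arcs and
of at least one positive arc can be deformed into a positive path, keeping
its end points and staying in any given neighborhood. We say that $\fa$ is
{\it transitive} on an open set $O$ if any regular point of $O$ is joined
to any other by a positive path in $O$.

We quote two results from \cite{Me}, where they are Lemma~2.3 and
Proposition~2.5 of the arXiv version. The first is Morse's cancellation
theorem in foliated form. The second is Thurston's filling of holes
\cite{Th}.

\begin{Theorem}\label{T:tools}
Let $m\ge4$ and $1\le i\le m-2$.
\begin{itemize}
\item[\rm(a)] Let $s,s'$ be saddles of indices $i,i+1$. Let $D,D'$ be
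embedded discs of dimensions $m-i$ and $i+1$, centered at $s$ and $s'$, on
which $\fa$ induces the transversely oriented foliations defined by $|z|^2$
and $-|z|^2$ respectively. Assume that $D\cap D'$ is a single point of
$\po D\cap\po D'$, at which $\po D$ and $\po D'$ are transverse within the
leaf. Then $\fa$ can be changed in an arbitrarily small neighborhood of
$D\cup D'$ so as to have no singularity there.

\item[\rm(b)] Let $\Sigma=S^{m-i-2}\times S^{i-1}$, and let a foliation be
given outside the interior of a {\em hole}
$H=D^2\times\Sigma\times[-1,1]$. Assume that it is defined by the last
coordinate near the {\em ceiling} $D^2\times\Sigma\times\{1\}$ and the
{\em floor} $D^2\times\Sigma\times\{-1\}$. Assume that it is transverse to
$\po D^2\times\Sigma\times[-1,1]$ and induces there a suspension, whose
monodromy is a compactly supported diffeomorphism of $(-1,1)$ along
$\po D^2$ and is the identity along the loops of $\Sigma$. Enlarge each
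component of $H$ by a {\em gallery}, that is, a thin flow box around an
embedded positive arc running outside $H$ from its ceiling to its floor,
the galleries being disjoint. Then the germ of the foliation along the
boundary of the enlarged hole extends to a nonsingular transversely
oriented foliation inside it.
\end{itemize}
\end{Theorem}

The next lemma is the cancellation procedure of \cite[\S\S2.2--2.3]{Me}.
There all leaves are dense, which is impossible in the presence of centers,
so we give the proof under the hypothesis that we need.

\begin{Lemma}\label{L:cancel}
Let $m\ge4$, and let $\fa$ be transitive on an open set $O$. Let
$(s_j,s_j')$ be finitely many disjoint pairs of saddles in $O$, of indices
$i_j$ and $i_j+1$. Then there is a foliation on $M$ that coincides with
$\fa$ near the remaining points of $\sing\fa$ and has no other
singularities.
\end{Lemma}

\begin{proof}
Take the blocks of the $s_j$ and $s'_j$ inside $O$. In each component of
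each of their sides, mark a point at level $\delta$ and a point at level
$-\delta$. Join every marked point of the first kind to every marked point
of the second kind by a positive path. For small $\rho$, these finitely
many paths avoid the union $\D$ of the discs
\[
D_j=\{x=0,\ |y|\le\rho\}\subset U_{s_j},\qquad
D'_j=\{y=0,\ |x|\le\rho\}\subset U_{s'_j}.
\]
A point of a block outside $\D$ can be joined to the side within its level,
avoiding $\D$, by increasing $|x|$ and $|y|$. Consequently:
\begin{itemize}
\item[$(*)$] any two points outside $\D$ in the interiors of these blocks
are joined, in either order, by a positive path that avoids $\D$.
\end{itemize}

By $(*)$ there is a positive arc from $\po D_j$ to $\po D'_j$ that begins
and ends by prolonging radii of these discs and is otherwise disjoint from
$\D$. By general position we take these arcs embedded and disjoint. They
have disjoint thin flow box neighborhoods
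\[
Q_j=\re^{m-i-1}\times\re^{i}\times(-2,2),\qquad i=i_j,
\]
with coordinates $(u,v,t)$ in which $\fa$ is defined by $dt$, and which
meet $\D$ only in
\[
D_j\cap Q_j=\{v=0,\ t\le-1/2\},\qquad D'_j\cap Q_j=\{u=0,\ t\ge1/2\}.
\]
We can arrange that the parts $t\le-1/2$ and $t\ge1/2$ of $Q_j$ lie in the
interiors of the two blocks. Put
\begin{gather*}
\Sigma_j=\{|u|=|v|=1\},\qquad
E_j=\{(|u|-1)^2+(|v|-1)^2\le1/4\}\cong D^2\times\Sigma_j,\\
H_j=E_j\times[-1,1],\qquad K_j=\{|u|\le2,\ |v|\le2,\ |t|\le1\}.
\end{gather*}

We first find the galleries. Choose a point $w$ in each component of each
$\Sigma_j$. By $(*)$ there is a positive path from $(w,3/2)$ to $(w,-3/2)$
that avoids $\D$. After a perturbation it also avoids the segment
$\{u=v=0,\ |t|\le1\}$ of every box. Now apply in every box a diffeomorphism
that preserves $t$, expands $(u,v)$ radially, and has compact support in
$\{|t|<3/2\}$. Such maps preserve $\fa$ and $\D$, and they can be chosen to
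push the path off all the sets $K_j$. Add the vertical segments from
$(w,1)$ to $(w,3/2)$ and from $(w,-3/2)$ to $(w,-1)$, and use general
position. We obtain disjoint embedded positive arcs from the ceiling to the
floor of each component of each $H_j$. They avoid $\D$, and they meet the
sets $K_j$ only at their end points.

Next we change $\fa$ inside $K_j$. Let $\xi(t)\,\po_t$ be a vector field
with compact support in $(-1,1)$ whose flow $\phi_\lambda$ satisfies
$\phi_1(-1/2)=1/2$. Let $\psi$ be a nonincreasing function equal to $1$ on
$[0,3/4]$ and to $0$ on $[5/4,\infty)$. Outside $\Int E_j$ define a smooth
closed one-form by
\[
\alpha=d\big(\psi(|u|)\big)\ \text{ if } |v|\le1,\qquad
\alpha=0\ \text{ if } |v|\ge1 .
\]
The form $dt-\xi(t)\alpha$ is integrable and nonsingular, and it equals
$dt$ outside $K_j$. We use it in place of $dt$ on $Q_j\setminus\Int H_j$.
The integral of $\alpha$ is $\pm1$ along $\po D^2$ and $0$ along the loops
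of $\Sigma_j$. So $H_j$ is a hole as in Theorem~\ref{T:tools}(b), with
monodromy $\phi_{\pm1}$.

On $\{u=0\}$, and hence on $D'_j$, the foliation is unchanged. On
$\{v=0\}$ the new foliation is the image of the old one under
\[
(u,0,t)\longmapsto\big(u,0,\phi_{\psi(|u|)}(t)\big).
\]
This map, extended by the identity, sends $D_j$ to a disc $\widehat D_j$
that meets $D'_j$ only at $(0,0,1/2)$. Near this point the leaf is
$\{t=1/2\}$, and the two boundaries are its transverse subspaces $\{v=0\}$
and $\{u=0\}$.

The sets $\widehat D_j\cup D'_j$ are disjoint from one another, from the
holes, and from thin galleries around the arcs chosen above. We cancel each
pair by Theorem~\ref{T:tools}(a), and then fill the enlarged holes by
Theorem~\ref{T:tools}(b).
\end{proof}

Transitivity is obtained with a simplified form of the plug of
\cite[\S2.1]{Me}.

\begin{Lemma}\label{L:trans}
Let $m\ge4$, and let $N\subset M$ be a compact connected domain whose
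boundary components are diffeomorphic to $S^1\times S^{m-2}$. Suppose that
$\fa$ is defined on $N$ by a Morse function $g\colon N\to[0,1]$ with
$g^{-1}\{0,1\}=\po N$, which has no critical point on $\po N$ and none of
index $0$ or $m$. Then $\fa$ can be changed in $\Int N$ so that it becomes
transitive on $\Int N$, while its type increases by a nonnegative multiple
of $e_1+e_2$.
\end{Lemma}

\begin{proof}
For small $\eta$, the complement of $N_\eta=g^{-1}[\eta,1-\eta]$ in
$\Int N$ is a union of collars $S^1\times S^{m-2}\times I$, where $I$ is an
open interval with coordinate $g$. On each collar replace $dg$ by
$dg-\zeta(g)\,d\theta$. Here $\theta$ is the coordinate of $S^1$, and
$\zeta$ is positive on $I$ and flat at both ends. Call the result $\fa_1$.
A circle $S^1\times\{\text{point}\}$ in the collar, suitably oriented, is a
closed positive path that meets every leaf of the collar. Let $C$ be the
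union of these circles.

The set $N_\eta$ is compact and contains no center. Near a saddle, every
leaf meets one of at most two transverse arcs in the side of the block.
Hence finitely many transverse arcs in $\Int N$ meet all the leaves in
$N_\eta$. By general position we may take them to be the arcs
$\{0\}\times[-1/2,1/2]$ of disjoint flow boxes
$B_j=D^{m-1}\times[-2,2]\subset\Int N\setminus C$.

In each $B_j$ perform a birth of indices $1$ and $2$. After reparametrizing
the interval, the new function $f$ has critical values $-1$ and $1$. Its
levels, with the critical points removed, are connected and meet $\po B_j$.
The region $\{|f|<3/4\}$ is a product $V\times(-3/4,3/4)$, where $V$ is
obtained from $D^{m-1}$ by surgery on two interior points. Let $\alpha$ be
a closed one-form with compact support in $\Int V$ and a nonzero period.
Let $\xi$ be positive on $(-3/4,3/4)$ and zero elsewhere. Replace $df$ by
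$df-\xi(f)\alpha$ in this region, and call the result $\fa_2$.

Every leaf of $\fa_2$ that enters such a region meets a closed positive
path. Indeed, follow the leaf over a loop of $V$ along which $\alpha$ has
negative integral, and then return vertically upward to the starting point.

Any other leaf $L$ of $\fa_2$ in $\Int N$ contains a point outside the
interiors of the boxes. From that point, a path in a leaf of $\fa_1$ leads
either to $C$ or to the lateral boundary of a box at a height in
$[-1/2,1/2]$. Its passages through boxes can be replaced by paths in the
connected spheres $\po D^{m-1}\times\{t\}$, so we may assume that it lies
in $L$. The second alternative is excluded by the choice of $L$, so $L$
meets $C$.

It follows that every regular point of $\Int N$ lies on a closed positive
path in $\Int N$. Lying on a common such path is then an equivalence
relation with open classes. Since $\Int N\setminus\sing\fa_2$ is connected,
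there is only one class.
\end{proof}

\begin{Proposition}\label{P:real}
Every vector $c$ that satisfies \eqref{E:PH} and the center inequalities is
the type of a $C^\infty$ Morse foliation on $M$.
\end{Proposition}

\begin{proof}
By Lemma~\ref{L:perturb} we may ignore saddle connections.

Let $m=3$. By \cite{Th}, a closed manifold with zero Euler characteristic
has a nonsingular transversely oriented $C^\infty$ foliation of codimension
one. Our hypotheses give $c_1-c_0=c_2-c_3\ge0$, and so
\[
c=c_0(e_0+e_1)+(c_1-c_0)(e_1+e_2)+c_3(e_2+e_3)
\]
is obtained from such a foliation by births.

Let $m\ge4$. Put $a=\max(c_0-c_1,0)$ and $b=\max(c_m-c_{m-1},0)$. The
center inequalities give $a\le c_{m-2}$ and $b\le c_2$, and also
$a+b\le c_2$ when $m=4$. Hence
\[
c=c'+a(e_0+e_{m-2})+b(e_m+e_2)+(c_0-a)(e_0+e_1)+(c_m-b)(e_{m-1}+e_m),
\]
where $c'$ has nonnegative entries and $c'_0=c'_m=0$. The last two terms
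can be supplied by births at the end. It is thus enough to realize the sum
of the first three, which also satisfies \eqref{E:PH}.

Let $h\colon S^{m-2}\to[-1,1]$ be the height function. The domain
\[
Y=\{(w,z)\in S^{m-2}\times\re^2:\ h(w)+|z|^2\le2\}\cong S^{m-2}\times D^2
\]
is foliated by the levels of $h(w)+|z|^2$. This foliation has the boundary
as a leaf and has two singularities, of indices $0$ and $m-2$. With the
opposite transverse orientation, the indices are $m$ and $2$.

In a ball of $M$, place $a$ copies of $Y$ with the first orientation and
$b$ copies with the second, all disjoint. Add two disjoint copies of
$S^1\times D^{m-1}$ carrying Reeb foliations whose holonomy is flat along
the boundary. Orient one of them transversely outward and the other inward.
All these pieces are tubular neighborhoods of submanifolds of codimension
at least two, so the complement $N$ of their interiors is connected. Each
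component of $\po N$ is diffeomorphic to $S^1\times S^{m-2}$.

Let $\po_-N$ be the part of $\po N$ where the transverse orientation points
into $N$, and let $\po_+N$ be the rest. Thanks to the two Reeb components,
both are nonempty. By (M2) there is a Morse function $g\colon N\to[0,1]$
with $g^{-1}(0)=\po_-N$ and $g^{-1}(1)=\po_+N$ that has no critical point
of index $0$ or $m$. We take $g$ to be a collar coordinate near $\po N$.
Its levels then extend the foliation of the pieces to a $C^\infty$
foliation of $M$.

Let $d$ be the type of $g$. Formula \eqref{E:PH} for this foliation shows
that $d-c'$ has alternating sum zero. Since its first and last entries
vanish,
\[
d=c'+\sum_{r=1}^{m-2}n_r(e_r+e_{r+1})
\]
for some integers $n_r$. Performing births on $g$, we make all
$n_r\ge0$. Lemma~\ref{L:trans} now makes the foliation transitive on
$\Int N$, and its only effect on the type is to increase $n_1$. We can then
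select disjoint pairs of saddles in $\Int N$, with $n_r$ pairs of indices
$r$ and $r+1$ for each $r$. Cancelling them by Lemma~\ref{L:cancel} leaves
a foliation of type $c'+a(e_0+e_{m-2})+b(e_m+e_2)$.
\end{proof}

\section{Proof of the Theorem}

We now prove Theorem~\ref{T:main}. Clearly (ii) implies (i). If (iii)
holds, then (ii) follows from Proposition~\ref{P:real}, or else by taking
the levels of a smooth Morse function with distinct critical values.

Let $\fa$ be as in (i). Its type $c$ satisfies \eqref{E:PH}. Suppose that
$c$ violates the center inequalities. Apply Proposition~\ref{P:ineq} to the
Morse foliation $\fa'$ of Lemma~\ref{L:perturb}. It follows that
$c_0-c_1=c_m-c_{m-1}=1$ and that $\fa'$ is defined by a Morse function.
By Lemma~\ref{L:perturb}, so is $\fa$. A smooth function $C^2$-close to
this one is a Morse function of the same type. This proves (iii).

It remains to describe $M$ in this case. By (M2), $M$ has a Morse function
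$g$ of type
\begin{equation}\label{E:reduced}
(1,0,c_2,\dots,c_{m-2},0,1).
\end{equation}
In particular $M$ is simply connected. Recall that a closed manifold having
a Morse function with two critical points is homeomorphic to a sphere
\cite{Re}.

If $m=3$, then $g$ has two critical points. If $m=4$, the failure of the
center inequalities means that $c_2\le1$, so $g$ has two or three critical
points. If $m\ge5$, it means that $c_2=0$ or $c_{m-2}=0$. Then $g$ or $-g$
has no critical point of index $1$ or $2$, and $M$ is $2$-connected. When
$m=5$, formula \eqref{E:PH} also gives $c_2=c_3$. Both then vanish, and $g$
has two critical points. The theorem follows.\qed

\begin{proof}[Proof of Corollary~\ref{C:kl}]
If $k>\ell$, the center inequalities fail. Theorem~\ref{T:main} then gives
$k\ge2$ and $k-\ell=2-(c_2+\dots+c_{m-2})$. The function of type
\eqref{E:reduced} has two critical points if $k-\ell=2$, and three if
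$k-\ell=1$. Conversely, all the pairs in (ii) and (iii) are obtained from
such functions by births of indices $0$ and $1$.

Let $k\le\ell$. The other conditions in (i) follow from \eqref{E:PH}, since
every center contributes $+1$ when $m$ is even, and $\chi(M)=0$ when $m$ is
odd. Conversely, assume (i), and put $\chi=\chi(M)$. Take
\begin{align*}
c&=k\,e_0+\tfrac12(k+\ell-\chi)\,e_1+\tfrac12(\ell-k+\chi)\,e_{m-2}
  &&\text{if $m$ is even},\\
c&=k\,e_0+\tfrac12(k+\ell)\,e_1+\tfrac12(\ell-k)\,e_{m-1}
  &&\text{if $m$ is odd}.
\end{align*}
This vector has nonnegative integer entries, and it satisfies \eqref{E:PH}
and the center inequalities. It is realized by Theorem~\ref{T:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:high}]
The first assertion is contained in Theorem~\ref{T:main}. Let $M$ be
$2$-connected. Smale \cite{Sm} proved that a closed simply connected
manifold of dimension at least six has a Morse function of type $\mu$.
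Births then realize all the listed vectors.

Conversely, let $c$ be the type of a Morse function, and let $\rho_r$ be
the rank of the differential from degree $r+1$ to degree $r$ in its
cellular chain complex. Then $c_r=b_r+\rho_r+\rho_{r-1}$ and
$\rho_r\ge\tau_r$. So $c$ is listed, with $n_r=\rho_r-\tau_r$.

Finally, $\mu_1=\mu_2=0$, and $\mu_{m-r}=\mu_r$ by Poincar\'e duality. The
type $\mu$ therefore has $k=2$ and $\ell_*=0$. In the other direction,
$k>\ell_*$ violates the center inequalities, which forces $M$ to be
$2$-connected.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:nonor}]
The double cover of $M\setminus\sing\fa$ given by the transverse
orientations is trivial near each singular point. So it extends to a
connected double cover $\widetilde M\to M$. The lifted foliation is
transversely oriented, and its numbers $k$, $\ell$, $\ell_*$ are twice
those of $\fa$. If $k>\ell_*$, it violates the center inequalities, and
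$\widetilde M$ is simply connected by Theorem~\ref{T:main}. If $k>\ell$,
then Corollary~\ref{C:kl}, applied after Lemma~\ref{L:perturb}, gives
$2k=2\ell+2$ and shows that $\widetilde M$ is homeomorphic to $S^m$.
\end{proof}

\begin{thebibliography}{99}
\frenchspacing

\bibitem{CLN} C. Camacho, A. Lins Neto: Geometric Theory of Foliations,
Birkh\"auser, 1985.

\bibitem{CS1} C. Camacho, B. Sc\'ardua: {\it On codimension one foliations
with Morse singularities on three-manifolds}, Topology Appl. 154 (2007),
1032--1040.

\bibitem{CS2} C. Camacho, B. Sc\'ardua: {\it On foliations with Morse
singularities}, Proc. Amer. Math. Soc. 136 (2008), 4065--4073;
arXiv:math/0611395.

\bibitem{EK} J. Eells, N. Kuiper: {\it Manifolds which are like projective
planes}, Publ. Math. I.H.E.S. 14 (1962), 5--46.

\bibitem{Ge} I. Gelbukh: {\it On the structure of a Morse form foliation},
Czechoslovak Math. J. 59 (2009), 207--220.

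\bibitem{Me} G. Meigniez: {\it Regularization and minimization of
codimension-one Haefliger structures}, J. Differential Geom. 107 (2017),
157--202. Our references follow the numbering of arXiv:0904.2912.

\bibitem{Mi} J. Milnor: Lectures on the $h$-Cobordism Theorem, Princeton
University Press, 1965.

\bibitem{Os} A. Ostrowski: {\it On the Morse--Kuiper theorem}, Aequationes
Math. 1 (1968), 66--76.

\bibitem{Re} G. Reeb: {\it Sur les points singuliers d'une forme de Pfaff
compl\`etement int\'egrable ou d'une fonction num\'erique}, C. R. Acad.
Sci. Paris 222 (1946), 847--849.

\bibitem{Ro} L. Rosati: {\it On smooth foliations with Morse
singularities}, arXiv:0704.0164.

\bibitem{SS} B. Sc\'ardua, J. Seade: {\it Codimension one foliations with
Bott--Morse singularities I, II}, arXiv:math/0608585 and arXiv:0810.4847.

\bibitem{Sm} S. Smale: {\it On the structure of manifolds}, Amer. J. Math.
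84 (1962), 387--399.

\bibitem{Th} W. Thurston: {\it Existence of codimension-one foliations},
Ann. of Math. 104 (1976), 249--268.

\bibitem{Wa} E. Wagneur: {\it Formes de Pfaff \`a singularit\'es non
d\'eg\'en\'er\'ees}, Ann. Inst. Fourier 28, no. 3 (1978), 165--176.

\end{thebibliography}

\end{document}
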